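\documentclass[aps,prd,nofootinbib,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Worldlines with prescribed jerk invariant in Minkowski spacetime:\\
general solution and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study timelike worldlines in Minkowski spacetime through the invariant $||J||^2$ of the four-jerk, with no restriction on torsion or hypertorsion. All real worldlines with constant $||J||^2$ are obtained by quadratures from a freely chosen curve of accelerations. For $||J||^2\geq0$, we find the exact maximum of $\int||J||^{1/2}ds$ at a given relative rapidity $\rho$ between the initial and final velocities. Hyperbolic motion attains it if and only if $\rho\leq\pi$. Beyond this threshold, the optimal motion carries a single pulse of torsion. It follows that the Doppler factor $e^\rho$ exceeds $\frac{4}{27}(\int||J||^{1/2}ds)^4$, with the best possible constant. Finally, if $||J||^2$ remains above a positive constant for all future proper time $s$, the Lorentz factor grows faster than $s^{2+\sqrt5}$, and this exponent is optimal.
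\end{abstract}

\keywords{proper acceleration, Frenet-Serret equations, jerk, torsion, rapidity}
\maketitle

\section{Introduction}\label{sec1}

An accelerated observer can measure the proper acceleration, and its changes in size and direction, without referring to an external frame. This information is contained in the Frenet-Serret (FS) invariants of the worldline: the curvature $\kappa$, the torsion $\tau$, and the hypertorsion $\nu$. It can also be expressed through the four-velocity $U$, the four-acceleration $A=\dot U$, and the four-jerk $J=\dot A$, where the dot is the derivative with respect to the proper time $s$. The square $||J||^2=J_\mu J^\mu$ is the first kinematic scalar that is sensitive to torsion, and the first that can have either sign.

Worldlines with constant FS invariants were classified by Letaw \cite{letaw}. Russo and Townsend \cite{russo} pointed out that $J$ need not be spacelike and developed a hierarchy of spacelike vectors that includes the projected jerk $\Sigma=J-\kappa^2U$. Motions in which members of this hierarchy vanish or are constant were studied further by Pons and de Palol \cite{pons}. Global comparison results for timelike curves are also available \cite{lopez,ni,eros}. They relate the proper time to the separation of the endpoints under assumptions on the curvature.

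The closest work to the present one is that of P\'erez-Rom\'an, Good, Ong, and Rosu \cite{source}. For $\nu=0$, they derived
\begin{equation}\label{jerk}
||J||^2=\kappa^4-\dot\kappa^2-\kappa^2\tau^2
\end{equation}
and solved it for $\kappa(s)$ when $||J||^2$ is constant and $\tau$ is zero, constant, or proportional to $\kappa$. For $||J||^2\neq0$, the curvatures given there are imaginary. The trajectory itself is integrated for a null jerk without torsion. This leaves open what the general real solution is, and what the value of $||J||^2$ implies for the motion when the torsion is unknown.

Here, we address both questions. We first give, by quadratures, every real worldline with constant $||J||^2$. We then consider a segment of proper duration $L$ with $||J||^2\geq0$ and define
\begin{equation}\label{defs}
\mathcal I=\int_0^L||J||^{1/2}\,ds,\qquad \cosh\rho=U(0)\cdot U(L),\qquad \rho\geq0,
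\end{equation}
so that $\rho$ is the net rapidity gained and $e^\rho$ is the corresponding Doppler factor. Both $\mathcal I$ and $\rho$ are at most $\int\kappa\,ds$, but this does not compare one with the other. The main result is the exact maximum $\Psi(\rho)$ of $\mathcal I$ at fixed $\rho$, together with all the worldlines that attain it. In particular,
\begin{equation}\label{main}
\mathcal I\leq\rho\quad\text{if }\rho\leq\pi,\qquad\qquad
e^\rho>\frac{4}{27}\,\mathcal I^4\quad\text{for every }\rho,
\end{equation}
and neither $\pi$ nor $4/27$ can be increased. Lastly, we find the optimal growth exponent of the Lorentz factor on worldlines of infinite duration.

The paper is organized as follows. Section~\ref{sec2} fixes the notation and describes the motion in velocity space. Section~\ref{sec3} contains the general solution for constant $||J||^2$. The bound $\mathcal I\leq\Psi(\rho)$ is proved in Section~\ref{sec4}, and the late-time behavior is treated in Section~\ref{sec5}. Section~\ref{sec6} gives the conclusions.

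\section{Frenet-Serret equations and the hodograph}\label{sec2}

All worldlines are smooth, timelike, and future-directed, and the signature is $(+,-,-,-)$. Boldface vectors carry the Euclidean product. With $\Lambda_0=U$, the FS equations are \cite{letaw}
\begin{equation}\label{FS}
\dot\Lambda_0=\kappa\Lambda_1,\qquad
\dot\Lambda_1=\kappa\Lambda_0+\tau\Lambda_2,\qquad
\dot\Lambda_2=-\tau\Lambda_1+\nu\Lambda_3,\qquad
\dot\Lambda_3=-\nu\Lambda_2 .
\end{equation}
The first two give
\begin{equation}\label{Jvec}
J=\kappa^2U+\dot\kappa\Lambda_1+\kappa\tau\Lambda_2 ,
\end{equation}
so Eq.~(\ref{jerk}) holds for any hypertorsion. Only the product $\tau\Lambda_2$ enters, and it is well defined wherever $\kappa>0$, including at zeros of $\tau$.

We call the jerk \emph{causal} if $||J||^2\geq0$, and then write $||J||$ for the nonnegative root. In the notation of Ref.~\cite{russo}, the condition is $|\Sigma|\leq\kappa^2$. It implies $|d\kappa^2/ds|\leq2\kappa^3$. By Gronwall's inequality, a worldline with causal jerk is therefore either inertial or has $\kappa>0$ everywhere. In the second case $U\cdot J=\kappa^2>0$, so $J$ is future-directed.

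The curve traced by $U$ on the unit hyperboloid is the hodograph. Its arc length is $\theta=\int\kappa\,ds$, and a prime will denote $d/d\theta$. By Eq.~(\ref{FS}), its unit tangent is $T=\Lambda_1$ and its geodesic curvature is $p=\tau/\kappa$. The rapidity $\rho$ is the hyperbolic distance between its endpoints. In these terms, Eq.~(\ref{jerk}) reads
\begin{equation}\label{jerkp}
||J||^2=\kappa^4(1-p^2)-\dot\kappa^2 .
\end{equation}
A causal jerk thus requires $|p|\leq1$, and in that case we set $w=\sqrt{1-p^2}$.

\section{General solution for constant jerk invariant}\label{sec3}

Prescribing $\tau(s)$ and solving Eq.~(\ref{jerk}) still leaves the linear system (\ref{FS}) to be integrated. This step can be avoided by choosing different free data. We use the light-front components $(X^+,X^-,\mathbf X_\perp)$, with $X^\pm=X^0\pm X^1$, and the frame generated by light-front boosts \cite{kogut}. Every four-velocity has a unique representation
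\begin{equation}\label{U}
U=\left(e^f,\;e^{-f}+e^f|\mathbf v|^2,\;e^f\mathbf v\right),\qquad f\in\mathbb R,\quad \mathbf v=(v_2,v_3)\in\mathbb R^2 .
\end{equation}
The vectors $e_1=\partial U/\partial f$ and $e_i=e^{-f}\partial U/\partial v_i$, with $i=2,3$, complete $U$ to an orthonormal tetrad. Summing over repeated indices, one has $A=a_1e_1+a_ie_i$, where
\begin{equation}\label{a}
a_1=\dot f,\qquad \mathbf a_\perp=(a_2,a_3)=e^f\dot{\mathbf v},
\end{equation}
and $\kappa=|\mathbf a|$ for $\mathbf a=(a_1,\mathbf a_\perp)$. Differentiation gives $\dot e_1=a_1U+a_ie_i$ and $\dot e_i=a_i(U-e_1)$. Consequently,
\begin{equation}
J=|\mathbf a|^2U+(\dot a_1-|\mathbf a_\perp|^2)e_1+(\dot a_i+a_1a_i)e_i ,
\end{equation}
and
\begin{equation}\label{Ja}
||J||^2=a_1^2|\mathbf a|^2+2\mathbf W\cdot\dot{\mathbf a}-|\dot{\mathbf a}|^2,\qquad
\mathbf W=\left(|\mathbf a_\perp|^2,\,-a_1\mathbf a_\perp\right).
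\end{equation}

The variables $f$ and $\mathbf v$ have dropped out. The condition $||J||^2=j$ therefore only fixes the rate at which a curve $\mathbf a(\lambda)$ in $\mathbb R^3$ is traversed, as in Zermelo's navigation problem. Writing $N=ds/d\lambda$ and $\mathbf a_\lambda=d\mathbf a/d\lambda$, it becomes the algebraic equation
\begin{equation}\label{quad}
\left(a_1^2|\mathbf a|^2-j\right)N^2+2(\mathbf W\cdot\mathbf a_\lambda)N-|\mathbf a_\lambda|^2=0 .
\end{equation}
\emph{For any smooth curve $\mathbf a(\lambda)$ and any smooth positive root $N$ of Eq.~(\ref{quad}), the quadratures}
\begin{equation}\label{sol}
s=\int N\,d\lambda,\qquad f=\int a_1N\,d\lambda,\qquad
\mathbf v=\int e^{-f}\mathbf a_\perp N\,d\lambda,\qquad x=\int UN\,d\lambda
\end{equation}
\emph{give a real worldline with $||J||^2=j$, and every such worldline arises in this way.} The first assertion follows from Eqs.~(\ref{a}) and (\ref{Ja}). For the second, one takes $\lambda=s$ and $N=1$.

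On a regular curve contained in the region $a_1^2|\mathbf a|^2>j$, Eq.~(\ref{quad}) has exactly one positive root, and this root is smooth. For $j<0$, the region is all of $\mathbb R^3$. The torsion and hypertorsion are outputs of the construction. Nothing changes if $j$ is a prescribed function of $\kappa$, which includes the case of constant $|\Sigma|$.

\subsection{Case: straight rays}

Take $\mathbf a=\kappa\,(w,p,0)$ with constant $0\leq p<1$. Then $\mathbf W\cdot\mathbf a=0$ and $j=w^2\kappa^4-\dot\kappa^2$, so this is the family $\tau=p\kappa$ of Ref.~\cite{source}. For $j=w^2\kappa_0^4>0$, the relation $\dot f=w\kappa$ gives the real nonconstant solution $\kappa^2=\kappa_0^2\cosh2f$. Equation~(\ref{sol}) then yields $U=(e^f,e^{-f}/w^2,-p/w,0)$ and
\begin{equation}
x^+=\frac{\operatorname{arcsinh}e^{2f}}{\sqrt2\,w\kappa_0},\qquad
x^-=-\frac{\operatorname{arcsinh}e^{-2f}}{\sqrt2\,w^3\kappa_0},\qquad
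\mathbf x_\perp=\left(-\frac{ps}{w},0\right),
\end{equation}
with $ds=df/(w\kappa)$. Without torsion, the trajectory is the elementary curve $\sinh(\sqrt2\kappa_0x^+)\sinh(\sqrt2\kappa_0x^-)=-1$.

\subsection{Case: logarithmic spirals}

We now write transverse vectors as complex numbers and take $a_1=\alpha>0$ and $a_\perp=\epsilon e^{\zeta s}$, with constants $\epsilon>0$ and $\zeta\in\mathbb C$. Equation~(\ref{Ja}) becomes
\begin{equation}
||J||^2=\alpha^4+|a_\perp|^2\left(2\alpha^2-|\zeta+\alpha|^2\right).
\end{equation}
Every $\zeta$ on the circle $|\zeta+\alpha|=\sqrt2\,\alpha$ thus gives $||J||^2=\alpha^4$, with
\begin{equation}
U^+=e^{\alpha s},\qquad U_\perp=\frac{\epsilon\,e^{\zeta s}}{\zeta-\alpha},\qquad
U^-=e^{-\alpha s}\left(1+|U_\perp|^2\right).
\end{equation}
These worldlines are elementary and exist for all $s$. If $\zeta$ is neither real nor imaginary, the curvature is not constant and the four components of $U$ are linearly independent functions, so both torsion and hypertorsion are present.

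\section{Jerk and rapidity}\label{sec4}

We turn to worldlines whose jerk is causal but otherwise arbitrary. For $k\geq1$ and $|\phi|\leq\pi/2$, let
\begin{equation}\label{VwG}
V=1+(k^2-1)\cos^2\phi,\qquad w=2V-\sqrt{4V^2-3},\qquad G=\sqrt{\frac{3-w}{w(1+w)}},
\end{equation}
and define
\begin{equation}\label{IR}
I(k)=\int_{-\pi/2}^{\pi/2}G\,d\phi,\qquad
R(k)=\int_{-\pi/2}^{\pi/2}\frac{2kw(1+w^2)}{4k^2w^3+1-w^2}\,G\,d\phi .
\end{equation}
We will see that both functions increase strictly from $\pi$ to infinity. An increasing function $\Psi$ is then defined by
\begin{equation}\label{Psi}
\Psi(\rho)=\rho\quad(0\leq\rho\leq\pi),\qquad\qquad \Psi(R(k))=I(k)\quad(k\geq1).
\end{equation}
The result of this section is that \emph{every worldline segment with causal jerk satisfies}
\begin{equation}\label{bound}
\mathcal I\leq\Psi(\rho).
\end{equation}
\emph{For $0<\rho\leq\pi$, equality holds exactly for hyperbolic motion. For $\rho>\pi$, it holds exactly when $\kappa$ is constant, $\nu=0$, and $p=\tau/\kappa$ describes one arch of the oscillator (\ref{osc}) below, with $R(k)=\rho$.} The inertial case is trivial, so we assume $\kappa>0$.

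\subsection{Reduction to the hodograph}

Equation~(\ref{jerkp}) gives
\begin{equation}\label{reduce}
\mathcal I\leq\int_0^\Theta(1-p^2)^{1/4}\,d\theta ,
\end{equation}
where $\Theta$ is the length of the hodograph. Equality holds if and only if $\kappa$ is constant. Since any hodograph can be traversed with constant $\kappa$, it remains to maximize the right-hand side at fixed endpoints.

To allow for zeros of the torsion, we use a parallel normal frame $E_2,E_3$ \cite{bishop}:
\begin{equation}\label{control}
U'=T,\qquad T'=U+p_iE_i,\qquad E_i'=-p_iT .
\end{equation}
Here $\mathbf p=(p_2,p_3)$ has modulus $|p|$. We regard it as a measurable control with values in the closed unit disk. The endpoints of $U$ are fixed, while $\Theta$ and the other three legs of the initial and final tetrads are free.

We first bound the length. The function $\Gamma=U(0)\cdot U$ satisfies $\Gamma(0)=1$ and $\Gamma'(0)=0$. Expanding the unit vector $U(0)$ in the tetrad shows that $\sum_i(U(0)\cdot E_i)^2\leq\Gamma^2-1$, and hence
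\begin{equation}
\Gamma''\geq\Gamma-\sqrt{\Gamma^2-1}\geq\frac1{2\Gamma}.
\end{equation}
Thus $\Gamma$ increases strictly to $\cosh\rho$. In particular $\rho>0$, and integrating $\Gamma''\geq1/(2\cosh\rho)$ twice gives $\Theta\leq2\cosh\rho$.

A maximizer now exists by the usual compactness argument. Along a subsequence of a maximizing sequence, the lengths converge and the controls, extended by zero, converge weakly. The initial tetrads lie in a compact set, so by Gronwall's inequality and the Arzel\`a-Ascoli theorem the tetrads can be taken to converge uniformly. The limit solves Eq.~(\ref{control}), which is affine in $\mathbf p$. The integral is upper semicontinuous because $(1-|\mathbf p|^2)^{1/4}$ is concave.

\subsection{Extremal curves}

We use the Pontryagin maximum principle \cite{pontryagin,agrachev}, following the approach developed for elastic curves in Refs.~\cite{langer,jurdjevic}. For an integrand that depends only on the control, it states that a maximizer admits a multiplier $\lambda_0\in\{0,1\}$ and a costate, not both zero, with the following properties.
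\begin{itemize}
\item The costate has a constant pairing with each solution of the state equations linearized at fixed control.
\item At each end, it annihilates the allowed variations of the state.
\item The Hamiltonian is the pairing of the costate with the state velocity, plus $\lambda_0$ times the integrand. The control maximizes it almost everywhere, and the maximum is zero when the duration is free.
\end{itemize}

The linearized solutions of Eq.~(\ref{control}) are the constant infinitesimal Lorentz transformations of the tetrad. These are spanned by the maps $\Omega_{XY}:Q\mapsto(X\cdot Q)Y-(Y\cdot Q)X$. The costate is therefore a constant antisymmetric form $M$, whose pairing with $\Omega_{XY}$ we write as $-M(X,Y)$. The right-hand side of Eq.~(\ref{control}) is generated by $\Omega_{UT}-p_i\Omega_{TE_i}$, so the Hamiltonian is
\begin{equation}\label{Ham}
\mathcal H=-h+\mathbf p\cdot\mathbf b+\lambda_0(1-|\mathbf p|^2)^{1/4},\qquad
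h=M(U,T),\quad b_i=M(T,E_i).
\end{equation}
Since spatial rotations are free at both ends, $\mathbf b$ and $M(E_2,E_3)$ vanish there.

Maximization makes $\mathbf p$ parallel to $\mathbf b$ wherever $\mathbf b\neq0$. Then $M(E_2,E_3)'=p_3b_2-p_2b_3=0$, and $M(E_2,E_3)$ vanishes identically. Differentiating $b_i$ with Eq.~(\ref{control}), one finds
\begin{equation}\label{beq}
b_i'=M(U,E_i),\qquad \mathbf b''=\mathbf b-h\,\mathbf p .
\end{equation}

If $\lambda_0=0$, the maximum condition gives $h=|\mathbf b|$ and $h\mathbf p=\mathbf b$, so $\mathbf b''=0$. The end conditions force $\mathbf b\equiv0$. All six components of $M$ then vanish, which is excluded.

Hence $\lambda_0=1$. The maximum of $\mathcal H$ lies in the interior of the disk, and it is characterized by
\begin{equation}\label{bh}
\mathbf b=\frac{\mathbf p}{2w^{3/2}},\qquad h=w^{1/2}+\mathbf p\cdot\mathbf b=\frac{1+w^2}{2w^{3/2}} .
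\end{equation}
The first relation is a diffeomorphism of the open disk onto the plane, so the maximizer is smooth. Equation~(\ref{beq}) becomes $\mathbf b''=-w^2\mathbf b$. Since $\mathbf b(0)=0$, the vector $\mathbf b$ stays on a fixed line, and a constant rotation gives $\mathbf b=(b,0)$ and $\mathbf p=(p,0)$. Then $E_3$ is constant, that is, $\nu=0$.

Regarding $p$, $w$, and $h$ as functions of $b$, we have $dh/db=p$. We arrive at the oscillator
\begin{equation}\label{osc}
b''=-\tfrac12\,p\,w^{1/2},\qquad b'^2+V=k^2,\qquad V=h^2-b^2=\frac{3+w^2}{4w},
\end{equation}
where $dV/db=p\,w^{1/2}$ and $k\geq1$ is a constant. The potential $V$ is even in $b$ and increases from $1$ to infinity with $|b|$. For $k=1$, the hodograph is a geodesic. For $k>1$, it consists of $n\geq1$ congruent arches between consecutive zeros of $b$, with alternating signs.

To find the rapidity gained on an arch, consider $Z=bU-b'T+hE_2$. Equations~(\ref{control}) and (\ref{beq}) give $Z'=0$, while $Z\cdot Z=-k^2$ and $Z\cdot U=b$. In a suitable inertial frame, the Cartesian components of $U$ are therefore
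\begin{equation}\label{fermi}
U=(\cosh r\cosh\xi,\;\cosh r\sinh\xi,\;\sinh r,\;0),\qquad \sinh r=b/k .
\end{equation}
The unit-speed condition $r'^2+\xi'^2\cosh^2r=1$ gives, after a choice of orientation,
\begin{equation}\label{xi}
\xi'=\frac{kh}{k^2+b^2}>0 .
\end{equation}
The zeros of $b$ lie on the geodesic $r=0$. Thus $\rho$ is the total increase of $\xi$, and the contributions of the arches add.

On an arch with $b>0$, put $b'=-\sqrt{k^2-1}\,\sin\phi$. Then $V$ and $w$ are given by Eq.~(\ref{VwG}). Using Eq.~(\ref{osc}) and $V-1=(1-w)(3-w)/(4w)$, we obtain
\begin{equation}\label{Gform}
w^{1/2}\,d\theta=\frac{2\sqrt{V-1}}{p}\,d\phi=G\,d\phi .
\end{equation}
Together with Eqs.~(\ref{bh}) and (\ref{xi}), this shows that one arch contributes $I(k)$ to the integral (\ref{reduce}) and $R(k)$ to the rapidity. Conversely, for each $k>1$, solving Eqs.~(\ref{osc}) and (\ref{control}) produces such an arch.

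\subsection{Comparison of the extremals}

The functions (\ref{IR}) are smooth for $k\geq1$, with $I(1)=R(1)=\pi$. Since $w$ decreases with $V$ and $G$ decreases with $w$, we have $dI/dk>0$.

To relate $R$ to $I$, introduce $\chi=\arctan(b'/h)$. From $h'=pb'$ and $h^2+b'^2=k^2+b^2$, it follows that
\begin{equation}
\chi'=\frac{hb}{k^2+b^2}-p,\qquad b\chi'=w^{1/2}-k\xi' .
\end{equation}
Let $b_k>0$ be the turning point, where $V=k^2$. Integrating the last identity by parts over one arch gives
\begin{equation}\label{action}
I-kR=-2\int_0^{b_k}\arccos\frac{h}{\sqrt{k^2+b^2}}\;db ,
\end{equation}
while Eq.~(\ref{xi}) gives
\begin{equation}\label{Rb}
R=2\int_0^{b_k}\frac{kh\,db}{(k^2+b^2)\sqrt{k^2-V}} .
\end{equation}
At fixed $b$, the integrand of Eq.~(\ref{action}) vanishes when $k^2=V$, and its $k$-derivative is the integrand of Eq.~(\ref{Rb}). Exchanging the order of integration, we find $I-kR=-\int_1^kR(\tilde k)\,d\tilde k$. Therefore
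\begin{equation}\label{slope}
\frac{dI}{dk}=k\,\frac{dR}{dk} ,
\end{equation}
and $R$ is strictly increasing. Equation~(\ref{Gform}) gives $G\geq2\sqrt{V-1}$, so $I\geq4\sqrt{k^2-1}$. Thus $I$ is unbounded, and so is $R$, because $dR/dI=1/k\geq(1+I^2/16)^{-1/2}$.

The function $\Psi$ is now well defined. Its slope is $1$ up to $\rho=\pi$ and equals the increasing parameter $k$ afterwards. It is convex, and $\Psi(\rho)/\rho$ increases strictly for $\rho\geq\pi$.

At given $\rho$, the candidates for the maximum are the geodesic, with value $\rho$, and the curves with $n$ arches, with value $n\Psi(\rho/n)$. The latter exist only when $\rho>n\pi$. For $\rho\leq\pi$, only the geodesic is available. For $\rho>\pi$, we have $\Psi(\rho)>\rho$ and $\Psi(\rho)>n\Psi(\rho/n)$ for $n\geq2$, so the single arch is the maximizer. This proves Eq.~(\ref{bound}) and its equality cases.

\subsection{Large rapidity}

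We now show that $\Psi^4e^{-\rho}$ increases strictly to $27/4$. This gives the second inequality of Eq.~(\ref{main}), and shows that its constant is optimal.

For $0<\rho\leq\pi$, the monotonicity is immediate because $\pi<4$. For $\rho>\pi$, Eq.~(\ref{slope}) reduces it to the inequality $I(k)<4k$. Put $B=\sqrt{k^2-1}$ and $u=\sqrt{V-1}=B\cos\phi$. Then
\begin{equation}
G=2\sqrt{u^2+\delta},\qquad \delta=\frac{w(3-w)}{4(1+w)}\leq\frac14,\qquad
(u\delta)^2=\frac{w(1-w)(3-w)^3}{64(1+w)^2}\leq\frac{27}{512}<\frac1{16},
\end{equation}
where we used $8w(1-w)\leq(1+w)^2$. These estimates imply
\begin{equation}\label{delta}
\delta\leq\frac{u}{1+3u^2}+\frac1{4(1+3u^2)^2} .
\end{equation}
Indeed, for $u\geq1$ the right-hand side is at least $1/(4u)$. For $u\leq1$ it is at least $1/4$, since $4-6u+12u^2-9u^3\geq4-6u+3u^2>0$.

Equation~(\ref{delta}) says that $G\leq2u+(1+3u^2)^{-1}$. Integrating over $\phi$,
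\begin{equation}\label{Ibounds}
4B\leq I(k)\leq4B+\frac{\pi}{\sqrt{1+3B^2}}<4B+\frac4{k+B}=4k .
\end{equation}
The strict inequality follows from $(k+B)^2\leq\frac32k^2+3B^2=\frac32(1+3B^2)$ and $3\pi^2<32$. This proves the monotonicity, and also that $I\sim4k$ as $k\to\infty$.

For the limit, we split Eq.~(\ref{Rb}) as
\begin{equation}\label{split}
R=2\int_0^{b_k}\frac{h\,db}{k^2+b^2}
+2\int_0^{b_k}\frac{h}{k^2+b^2}\left[\left(1-\frac V{k^2}\right)^{-1/2}-1\right]db .
\end{equation}
Since $0<h-b\leq1$, the first term is $\ln(1+b_k^2/k^2)+O(1/k)$. As $w\to0$, one has $b^2\sim16V^3/27$, so this term is $\ln(16k^4/27)+o(1)$.

In the second term, the range $V\leq2$ contributes $o(1)$. On the remaining range, the variable $t=V/k^2$ gives
\begin{equation}
2\int_{2/k^2}^1\frac{hV}{p\,w^{1/2}(k^2+b^2)}\,\frac{(1-t)^{-1/2}-1}{t}\,dt .
\end{equation}
Because $k^2+b^2\geq h^2$, the first factor is at most $3/(2p)$, which is bounded for $V\geq2$. At fixed $t$, this factor tends to $3/2$. The second factor has integral $2\ln2$ over $(0,1)$, so dominated convergence gives the limit $6\ln2$. Therefore
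\begin{equation}
e^{R}\sim\frac{1024}{27}\,k^4,\qquad I^4e^{-R}\longrightarrow\frac{27}{4}.
\end{equation}

\subsection{Case: $||J||^2$ positive constant}

Suppose that $||J||^2=\alpha^4>0$, or more generally $||J||^2\geq\alpha^4$, during a proper time $L$. Then $\alpha L\leq\mathcal I\leq\Psi(\rho)$, so that
\begin{equation}\label{const}
\rho\geq\alpha L\quad\text{if }\alpha L\leq\pi,\qquad\qquad
e^\rho>\frac4{27}(\alpha L)^4\quad\text{for every }L .
\end{equation}
Equality in the first relation holds only for hyperbolic motion with acceleration $\alpha$.

The threshold $\pi$ remains sharp when $||J||^2$ is required to be exactly constant. To see this, set $\alpha=1$, $\nu=0$, and $\kappa=1+\frac14\epsilon^2\sin^2(\pi s/L)$. For small $\epsilon$, the equation $||J||^2=1$ has the smooth solution $\tau=\epsilon\sin(\pi s/L)[1+O(\epsilon^2)]$, and $\Theta=L+\epsilon^2L/8$. Use the coordinates $(\xi,r)$ of Eq.~(\ref{fermi}), with $r=0$ the geodesic through the endpoints. The hodograph depends smoothly on $\epsilon$, and Eq.~(\ref{control}) gives $r''=r+p+O(\epsilon^3)$. Hence
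\begin{equation}
r=-\frac{\epsilon\sin(\pi s/L)}{1+\pi^2/L^2}+O(\epsilon^3),
\end{equation}
with the same accuracy for its derivative, and
\begin{equation}
\rho=\int_0^\Theta\frac{\sqrt{1-r'^2}}{\cosh r}\,d\theta
=L+\frac{\epsilon^2L}{8}\,\frac{\pi^2-L^2}{\pi^2+L^2}+O(\epsilon^4).
\end{equation}
For every $L>\pi$, there are thus worldlines with $||J||^2=1$ and $\rho<L$.

The fourth power in Eq.~(\ref{const}) is also optimal for constant $||J||^2$. A stationary worldline with $\nu=0$, $\kappa=\alpha^2/\omega$, and $\tau^2=\kappa^2-\omega^2$, where $0<\omega\leq\alpha$, has $||J||^2=\alpha^4$ and
\begin{equation}
\cosh\rho=1+\frac{\alpha^4}{\omega^4}\,(\cosh\omega L-1).
\end{equation}
For $\alpha L\geq4$, the choice $\omega=4/L$ gives $e^\rho<2+0.206\,(\alpha L)^4$. The best coefficient within this smaller class therefore lies between $4/27\approx0.148$ and $0.206$. We have not determined its exact value.

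\section{Growth of the Lorentz factor}\label{sec5}

In the last example, the worldline changes with $L$. A single worldline of infinite duration obeys a stronger estimate. Let $\gamma=U^0$ be the Lorentz factor in an inertial frame. \emph{If $||J||^2\geq js^{2m}$ for all $s\geq s_0>0$, with $j>0$ and $m>-2$, then}
\begin{equation}\label{growth}
\lim_{s\to\infty}\frac{\gamma(s)}{s^{q}}=\infty,\qquad q=m+2+\sqrt{(m+2)^2+(m+1)^2} .
\end{equation}
\emph{The exponent cannot be increased, even if $||J||^2=js^{2m}$ exactly.} For a positive constant jerk invariant, $m=0$ and $q=2+\sqrt5$.

\subsection{Lower bound}

The Lorentz factors in two inertial frames have a bounded ratio, so we may use the rest frame at $s_0$. Then $\dot\gamma(s_0)=0$ and $\ddot\gamma=J^0>0$, so $z=\dot\gamma/\gamma$ is positive for $s>s_0$. Put $y=z/\kappa=\Lambda_1^0/\gamma$. Orthonormality of the tetrad gives $y<1$ and $|\Lambda_2^0|\leq\gamma\sqrt{1-y^2}$. By Eq.~(\ref{FS}),
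\begin{equation}
\dot y\geq\kappa\left(1-y^2-|p|\sqrt{1-y^2}\right)
\geq\frac\kappa2\,(1-p^2-y^2)
=\frac\kappa2\left(\frac{\dot\kappa^2}{\kappa^4}-y^2\right)+\frac{||J||^2}{2\kappa^3} .
\end{equation}

Define the constants
\begin{equation}
c=\frac{m+1}{q}\in(-1,1),\qquad \mu=\frac{1+c^2}{2},\qquad \beta=\frac2{1+c} .
\end{equation}
Using $\dot\kappa^2/\kappa^4\geq2cy\dot\kappa/\kappa^2-c^2y^2$, we find that $F=y\gamma^\mu\kappa^{-c}$ satisfies $\dot F/F\geq||J||^2/(2z\kappa^2)$. Since $F^\beta=z^\beta\gamma^{\mu\beta}\kappa^{-2}$, the curvature can be eliminated:
\begin{equation}
-\frac1\beta\,\frac{d}{ds}F^{-\beta}\geq\frac j2\,s^{2m}z^{-1-\beta}\gamma^{-\mu\beta} .
\end{equation}
As $F^{-\beta}$ is positive, the right-hand side is integrable at infinity. In terms of $H=\gamma^{\mu\beta/(1+\beta)}$, this means that $\int^\infty s^{2m}\dot H^{-1-\beta}ds<\infty$. H\"older's inequality on $[s/2,s]$ now gives
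\begin{equation}
\left(\frac s2\right)^{2+\beta}\leq\left(\int_{s/2}^s\dot H\right)^{1+\beta}\int_{s/2}^s\dot H^{-1-\beta}
\leq\gamma(s)^{\mu\beta}\;o(s^{-2m}) .
\end{equation}
Finally, the identity $q^2=2(m+2)q+(m+1)^2$ implies
\begin{equation}
\frac{2+2m+\beta}{\mu\beta}=\frac{2\,[m+2+(m+1)c]}{1+c^2}=q ,
\end{equation}
which proves Eq.~(\ref{growth}).

\subsection{Optimality of the exponent}

Fix $q_1>q$ and consider the worldline with
\begin{equation}
\kappa=Ks^{m+1},\qquad \tau^2=\kappa^2-\frac D{s^2},\qquad \nu=0,\qquad D=(m+1)^2+\frac j{K^2} .
\end{equation}
It is real for all large $s$ because $\kappa s\to\infty$, and Eq.~(\ref{jerk}) gives $||J||^2=js^{2m}$. We take $K$ so large that $q_1^2-2(m+2)q_1>D$.

Let $\ell$ be a constant future-directed null vector in the fixed three-dimensional space spanned by $\Lambda_0,\Lambda_1,\Lambda_2$. Write $\ell\cdot U=g$, $\ell\cdot\Lambda_1=g\sin\eta$, and $\ell\cdot\Lambda_2=-g\cos\eta$. The FS equations give
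\begin{equation}
\frac{\dot g}{g}=\kappa\sin\eta,\qquad \dot\eta=\kappa\cos\eta-\tau .
\end{equation}
At $\eta=0$ we have $\dot\eta>0$. At $\bar\eta=q_1/(\kappa s)$, for all large $s$,
\begin{equation}
\kappa\cos\bar\eta-\tau=\frac{D-q_1^2+o(1)}{2\kappa s^2}<-\frac{(m+2)q_1}{\kappa s^2}=\frac{d\bar\eta}{ds} .
\end{equation}
A solution that starts in $0<\eta<\bar\eta$ at a sufficiently late time therefore stays there. It has $\dot g/g\leq q_1/s$, and so $g=O(s^{q_1})$. Three distinct initial angles in this interval give three linearly independent vectors $\ell$. Hence every component of $U$ is $O(s^{q_1})$, as required.

\subsection{Null and spacelike jerk}

For a non-inertial worldline with $||J||^2=0$, we still have $\ddot\gamma=J^0>0$. In the initial rest frame, convexity then forces $\gamma$ to grow at least linearly. Linear growth is realized by the trajectory with $\kappa=\kappa_0/(1+\kappa_0s)$ of Ref.~\cite{source}. For constant $||J||^2<0$, no growth is forced, since uniform circular motion has $||J||^2=\kappa^2(\kappa^2-\tau^2)<0$ and constant $\gamma$.

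\section{Conclusions}\label{sec6}

We have solved the condition of constant jerk invariant without assumptions on the torsion or hypertorsion. In a light-front frame it becomes a quadratic equation for the rate at which a curve of accelerations is traversed, and the worldline follows by quadratures. The solutions include elementary real trajectories that are non-stationary and explore all four dimensions.

Despite this freedom, a timelike jerk forces a definite gain of rapidity, and Eq.~(\ref{bound}) gives the exact minimum. Hyperbolic motion is optimal up to $\rho=\pi$. For larger rapidities a pulse of torsion does better, and the guaranteed Doppler factor grows only as the fourth power of $\mathcal I$. On non-inertial worldlines of infinite future duration with constant $||J||^2$, the optimal growth exponents of the Lorentz factor are $0$, $1$, and $2+\sqrt5$ for spacelike, null, and timelike jerk, respectively.

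The bounds involve only the hodograph. They therefore also hold in curved spacetime, provided that $A$ and $J$ are defined by covariant derivatives and velocities are compared by parallel transport along the worldline.

\begin{thebibliography}{99}

\bibitem{letaw} J. R. Letaw, Stationary world lines and the vacuum excitation of noninertial detectors, Phys. Rev. D \textbf{23}, 1709 (1981).

\bibitem{russo} J. G. Russo and P. K. Townsend, Relativistic kinematics and stationary motions, J. Phys. A \textbf{42}, 445402 (2009), arXiv:0902.4243.

\bibitem{pons} J. M. Pons and F. de Palol, Observers with constant proper acceleration, constant proper jerk, and beyond, Gen. Rel. Grav. \textbf{51}, 80 (2019), arXiv:1811.06267.

\bibitem{lopez} R. L\'opez, The theorem of Schur in the Minkowski plane, J. Geom. Phys. \textbf{61}, 342 (2011).

\bibitem{ni} L. Ni, A Schur's theorem via a monotonicity and the expansion module, arXiv:2301.03732.

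\bibitem{eros} D. Er\"os, F. Rott, and Z.-F. Xu, Total curvature and length estimates for timelike curves in Lorentzian length spaces, arXiv:2606.17834.

\bibitem{source} I. P\'erez-Rom\'an, M. R. R. Good, Y. C. Ong, and H. C. Rosu, Frenet-Serret equations with variable proper acceleration in Minkowski spacetime, arXiv:2606.08456.

\bibitem{kogut} J. B. Kogut and D. E. Soper, Quantum electrodynamics in the infinite-momentum frame, Phys. Rev. D \textbf{1}, 2901 (1970).

\bibitem{bishop} R. L. Bishop, There is more than one way to frame a curve, Amer. Math. Monthly \textbf{82}, 246 (1975).

\bibitem{pontryagin} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze, and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes} (Interscience, New York, 1962).

\bibitem{agrachev} A. A. Agrachev and Yu. L. Sachkov, \emph{Control Theory from the Geometric Viewpoint} (Springer, Berlin, 2004), Chap.~12.

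\bibitem{langer} J. Langer and D. A. Singer, The total squared curvature of closed curves, J. Differential Geom. \textbf{20}, 1 (1984).

\bibitem{jurdjevic} V. Jurdjevic, Non-Euclidean elastica, Amer. J. Math. \textbf{117}, 93 (1995).

\end{thebibliography}

\end{document}
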